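\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\IP}{\mathbb P}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IF}{\mathbb F}
\newcommand{\ko}{\mathcal O}
\newcommand{\kx}{\mathcal X}
\newcommand{\km}{\mathcal M}
\newcommand{\kf}{\mathcal F}
\newcommand{\kk}{\mathcal K}
\newcommand{\kc}{\mathcal C}
\newcommand{\kj}{\mathcal J}
\newcommand{\ky}{\mathcal Y}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Supp}{\operatorname{Supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\para}[2]{\medskip\noindent\refstepcounter{theorem}\label{#1}{\bf\thetheorem. #2.}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\begin{document}

\noindent{\Large\bf Bimeromorphic symplectic manifolds without K\"ahler metrics\\[1mm] and their deformations}

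\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Two compact complex manifolds $X$ and $X'$ are called \emph{non-separated} if they are the special fibres of two smooth proper families over a disc which are isomorphic over the punctured disc. In \cite{H1} Huybrechts conjectured that birational irreducible symplectic manifolds are non-separated. He proved it for projective manifolds which are isomorphic in codimension two, or which differ in codimension two by an elementary transformation. Later he removed the condition on the codimension \cite[4.6]{H2} and then the projectivity \cite[2.5]{H3}. Versions for singular projective varieties are due to Lehn and Pacienza \cite{LP} and to Bakker and Lehn \cite[6.16]{BL}.

In these results both $X$ and $X'$ are K\"ahler. This assumption does not fit the problem well. An elementary transformation of a projective symplectic manifold need not be K\"ahler \cite[Example 21.9]{GHJ}, and yet it is a limit of K\"ahler manifolds by \cite[3.4]{H1}. In the other direction, a smooth limit of irreducible symplectic K\"ahler manifolds is bimeromorphic to such a manifold. This was shown by Perego \cite{Pe} under additional hypotheses, and recently in general by Li \cite{Li} and by Liu and Shen \cite{LS}. One is led to ask whether \emph{every} symplectic manifold in the bimeromorphic class is a limit. We prove that this is so, in all dimensions.

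\medskip\noindent{\bf Theorem \ref{main}} {\it Let $X'$ be a compact symplectic K\"ahler manifold, and let $X$ be any compact complex manifold with trivial canonical bundle which is bimeromorphic to $X'$. Then $X$ and $X'$ are non-separated.}

\medskip
There is no assumption of algebraicity or irreducibility, and none on the indeterminacy locus. The deformation of $X'$ is independent of $X$, so any two manifolds $X$ as in the theorem are non-separated from each other, even if neither is K\"ahler. Together with the results quoted above, the theorem determines all smooth limits.

\medskip\noindent{\bf Corollary \ref{limits}} {\it A compact complex manifold is a smooth limit of irreducible symplectic K\"ahler manifolds if and only if it has trivial canonical bundle and is bimeromorphic to an irreducible symplectic K\"ahler manifold.}

\medskip
The proofs in \cite{H2,H3} deform $X$ and use that the nearby fibres are K\"ahler. In our situation it is not even clear that they are bimeromorphic to K\"ahler manifolds. We therefore return to the idea of \cite[Sect.~5]{H1} and carry a deformation of $X'$ over to $X$. Subsets of codimension three do not obstruct this (Sect.~4). In codimension two we show that the map is a composition of elementary transformations (Theorem \ref{factor}). For two K\"ahler manifolds such a factorization was conjectured by Hu and Yau \cite{HY}. It is due to Wierzba and Wi\'sniewski \cite{WW} for projective fourfolds (see also \cite{CMS}), and to Amerik, Soldatenkov and Verbitsky \cite{ASV} for irreducible symplectic K\"ahler manifolds. Their arguments start from an extremal contraction, which is not available on $X$.

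Two statements replace the contraction. The first produces a family of surfaces on which the transform of a K\"ahler class of $X'$ is negative (Proposition \ref{exist}). It compares a symplectic identity for intersection numbers with a Morse inequality, in the spirit of Brown's theorem on partially ample line bundles \cite{Br}. The configurations of surfaces that occur may be infinite, so the inequality is proved with von Neumann dimensions, as in Connes' theory of measured foliations \cite{Co}. The second statement is that these surfaces are disjoint projective planes (Theorem \ref{planes}). Here we use, as \cite{WW} do, the number of equations defining the space of rational curves.

We make no claim about bimeromorphic classes that contain no symplectic K\"ahler manifold.

\section{Preparations}

\para{sympl}{Symplectic manifolds}
A \emph{symplectic manifold} is a connected complex manifold with a closed, everywhere non-degenerate holomorphic two-form. It need be neither compact nor K\"ahler. Throughout, $X'$ is a compact symplectic K\"ahler manifold of dimension $2n$, and $f:X\dashrightarrow X'$ is a bimeromorphic map from a compact manifold with trivial canonical bundle. We assume $n\geq2$, because $f$ is an isomorphism for $n=1$. Rational classes are dense in $H^2(X',\mathbb R)$, so we can fix an \emph{integral} class
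$$\alpha'=[\omega+\sigma+\bar\sigma]$$
with $\omega$ K\"ahler and $\sigma$ symplectic. It is positive on every curve. The two-form induced by $\sigma$ on $X$ is symplectic, as $K_X$ is trivial. Pull-backs of forms and classes are denoted by the same letters.

A subset of a space carrying $\sigma$ is \emph{negligible} if it lies in a countable union of locally closed submanifolds on which $\sigma^{n-2}$ restricts to zero. (For $n=2$ only the empty set is negligible.) An irreducible analytic set which is not negligible is \emph{essential}. Images and preimages of negligible sets under holomorphic maps compatible with $\sigma$ are negligible. In a symplectic manifold of dimension $2n$ the submanifolds in question have codimension at least three. In one of dimension $2n-4$ they are just the submanifolds of positive codimension.

\para{leaves}{Leaves}
Let $W$ be a connected manifold on which $\sigma$ has generic rank $2n-4$. We call $W$ \emph{fibred} if the complement of a closed negligible set admits a proper submersion with connected fibres onto a symplectic manifold $Y$ of dimension $2n-4$ and of finite volume, such that $\sigma$ is the pull-back of the symplectic form of $Y$. Volumes are taken with respect to $(\sigma\bar\sigma)^{n-2}$. The fibres are integral manifolds of $\ker\sigma$ and are called \emph{leaves}. A very general leaf avoids any given negligible set. An irreducible space is fibred if a resolution is, and its leaves are the images of those of the resolution.

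If $\widetilde W\to W$ is proper and surjective, then $W$ is fibred if and only if $\widetilde W$ is. One direction follows from Stein factorization and generic smoothness. For the other, note that the general leaves of $\widetilde W$ map onto integral manifolds of $\ker\sigma$. Having the same image is a finite \'etale equivalence relation on a dense open subset of the base of $\widetilde W$, and the quotient is a base for $W$.

A compact $W$ in Fujiki's class $\kc$ is fibred as soon as the base of its maximal rationally connected fibration \cite{Ca} has dimension at most $2n-4$, since holomorphic forms descend to this base.

\para{curves}{Rational curves}
Let $g:\IP^1\to M$ be a non-constant map to a symplectic manifold of dimension $2n$. Then $\operatorname{Hom}(\IP^1,M)$ is cut out near $g$ by $h^1(g^*T_M)-1$ equations in $H^0(g^*T_M)$, and the obstructions lie in the kernel of
$$H^1(g^*T_M)\cong H^1(g^*\Omega_M)\to H^1(K_{\IP^1}).$$
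In particular, \emph{a rational curve moves in a family of dimension at least $2n-2$, and if equality holds the space of curves is a local complete intersection there.}

This is due to Bogomolov and Ran (cf.\ \cite{Ra,WW}). No K\"ahler metric is needed, for the following reason. Cover $\IP^1$ by two discs whose overlap is mapped into a coordinate ball, and let cocycles $e_i$ represent a basis of $H^1(g^*T_M)$. Kuranishi's construction gives pairs of maps $(g_0,g_1)$ of the discs, parametrized by a neighbourhood of $0\in H^0(g^*T_M)$, with $g_1-g_0=\sum\kappa_ie_i$ on the overlap. The equations are $\kappa_i=0$. Join $g_0$ to $g_1$ linearly along a circle. The resulting sphere is homotopic to $g$, so $\sigma$ has integral zero over it, and the discs contribute nothing. This gives a relation $\sum\kappa_i\eta_i=0$, in which the $\eta_i$ are holomorphic and the values $\eta_i(0)=\oint\sigma(e_i,dg)$ are not all zero.

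We also use that a rational curve through a very general point of a manifold is free. It is then tangent to $\ker\sigma$, and so lies in a leaf if the manifold is fibred.

\para{graph}{Bimeromorphic symplectic manifolds}
Let $\Gamma$ be the normalized graph of $f$. The exceptional loci of its two projections are divisors, and both are the zero divisor of $\sigma^n$. Their images $B\subset X$ and $B'\subset X'$ have codimension at least two, and $f$ identifies $U:=X\setminus B$ with $X'\setminus B'$.

At a general point of an exceptional divisor of $\Gamma$, the kernel of $\sigma$ on the divisor contains the tangent spaces to the fibres of both projections. These are non-zero and intersect trivially. The kernel has odd dimension, hence dimension at least three. Thus
\begin{equation}\label{rank}
\sigma^{n-1}\ \text{ vanishes on } B \text{ and on } B'.
\end{equation}
Fix a resolution $Z_0\to\Gamma$ which is an isomorphism over $U$ and projective over $X'$. We require that the preimage of $B'$ has simple normal crossings and that the ideals of all components of $B'$ become invertible.

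\para{models}{Models}
A \emph{model} is a symplectic manifold $M$ with holomorphic maps
$$M\xleftarrow{\ p\ }Z\xrightarrow{\ q\ }X'$$
compatible with $\sigma$, subject to two conditions.

First, $Z$ is a manifold obtained from $Z_0$ in finitely many steps. Each step either removes a closed negligible set lying over $B'$, or is a modification with centre over $B'$ which is a finite sequence of blow-ups over every relatively compact open set. Second, $E:=q^{-1}(B')$ has simple normal crossings, and $p$ is a proper modification with exceptional locus $E$.

For example, $X\leftarrow Z_0\to X'$ is a model. In any model, compact subsets of $Z$ have K\"ahler neighbourhoods, and $q$ is proper over the complement $X'^\circ$ of a closed negligible set. The maps $p$ and $q$ are projective over relatively compact open subsets of $M$ and $X'^\circ$, respectively. There are a unique class $\alpha\in H^2(M,\IZ)$ and a unique divisor $D$ supported on $E$ with
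$$p^*\alpha=q^*\alpha'+D.$$
By the negativity lemma, $D$ is effective and its support is a union of fibres of $p$. Put $N:=p(\Supp D)$. We record four properties.

(i) Over $M\setminus N$ the fibres of $p$ are contracted by $q$. So $qp^{-1}$ is an open embedding of $M\setminus N$ into $X'$, and $\Supp D$ is the preimage under $q$ of the complement of its image. For the model $X$ we have $N=B$.

(ii) A compact curve of negative $\alpha$-degree lies in $N$, and so do all its deformations.

(iii) Every point $x\in N$ outside a negligible set lies on a rational curve in $N$. Indeed, for $x'\in q(p^{-1}(x))\cap X'^\circ$ the set $p(q^{-1}(x'))\subset N$ is rationally chain connected. It is not a point, for otherwise $pq^{-1}$ would be a local isomorphism at $x'$. In the same way, all components of $B'$ are uniruled.

(iv) Let $S$ be a component of $N$ of codimension two. The divisor obtained by blowing up $S$ occurs as a component $E_S$ of $\Supp D$, and $\sigma^n$ vanishes to order one along it. Hence $E_S$ is also the divisor obtained by blowing up a component $S'$ of $B'$ of codimension two.

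\medskip
By a \emph{stratum} of $E$ we mean a connected component of an intersection of components of $E$.

\begin{lemma}\label{fibred}
The essential components of $B'$ are fibred. In every model only finitely many strata of $E$ are essential, and these are fibred.
\end{lemma}

\begin{proof}
Let $S'$ be an essential component of $B'$. If $\dim S'\leq 2n-3$, it is fibred because it is uniruled. Let $\dim S'=2n-2$ and use the model $X$. Over a general surface germ transversal to $S'$ the divisor $D$ is effective, exceptional and non-zero. Hence some component $E_1$ of $E$ dominating $S'$ is covered by $q$-contracted rational curves $C$ with $\alpha\cdot C=D\cdot C<0$.

The essential variety $T=p(E_1)$ is covered by the curves $p(C)$. If $\dim T\leq2n-3$, it is fibred. Otherwise it is a component of $B$. By \ref{curves} and \ref{models}(ii) a general $p(C)$ then moves inside $T$ in a family of dimension at least $2n-2$. So the maximal rationally connected fibration of $T$ has fibres of dimension at least two, and again $T$ is fibred. By \ref{leaves} the same holds for $E_1$ and $S'$.

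Now let $W$ be an essential stratum in any model. It maps into an essential component $S'$ of $B'$. Let $\widetilde S'$ be a resolution with base $Y$, and shrink $Y$ so that all leaves map into $X'^\circ$. Let $\widetilde W$ resolve a component of $W\times_{S'}\widetilde S'$ dominating $W$. Outside a closed negligible set, $\widetilde W$ is proper over $Y$. Being essential, it maps onto $Y$. Thus $\widetilde W$ and $W$ are fibred. Moreover $W$ meets the compact preimage of one fixed leaf of $S'$, which gives the finiteness.
\end{proof}

\para{numbers}{Intersection numbers}
Let $E_k$ be the essential components of $E$ in a model, with bases $Y_k$ and leaves $G_y$, $y\in Y_k$. A general leaf is a smooth threefold whose images in $M$ and $X'$ have dimension at most two. It is projective, since it is projective over its image in $X'$, on which $\alpha'$ is ample. For classes $a,b,c\in H^2(Z,\mathbb R)$ put
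$$\langle E_k,a,b,c\rangle:=\vol(Y_k)\,(a\cdot b\cdot c\cdot G_y),$$
and let negligible components contribute zero.

The number $\langle E_k,E_l,b,c\rangle$, $k\ne l$, is a sum of analogous terms over the essential strata in $E_k\cap E_l$. So we get a symmetric four-linear form, defined whenever one argument is a divisor supported on $E$. By the projection formula on leaves, it is unchanged by the steps allowed in \ref{models}. On $Z_0$ it is the integral of the product with $(\sigma\bar\sigma)^{n-2}$. For a divisor $R$ supported on $E$ define, by formal expansion,
$$\mu(R):=\langle(\alpha'+R)^4-\alpha'^4\rangle.$$

\begin{lemma}\label{identity}
For the model $X$ one has $\mu(D)=0$.
\end{lemma}

\begin{proof}
Let $\theta$ and $\theta'$ be closed forms representing the $(1,1)$-parts of $\alpha$ on $X$ and of $\alpha'$ on $X'$. Recall that $X$ is in class $\kc$. In Darboux coordinates write $\theta=\sum(dx_i\wedge a_i+dy_i\wedge b_i)$, and let $\gamma=-\sum a_i\wedge b_i$. The part of holomorphic degree $2n$ of $\exp(\sigma+\theta)$ is $\sigma^n\exp(\gamma)/n!$. Hence $\gamma$ is a global $\bar\partial$-closed $(0,2)$-form, and
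$$\theta^2\sigma^{n-1}=c_1\sigma^n\gamma,\qquad \theta^4\sigma^{n-2}=c_2\sigma^n\gamma^2$$
with universal non-zero constants. Define $\gamma'$ on $X'$ in the same way.

The rings $H^*(\ko)$ of $X$, $Z_0$ and $X'$ coincide. For $\eta\in H^{2n-2}(Z_0,\ko)$ we find, by (\ref{rank}),
$$c_1\int\sigma^n(\gamma-\gamma')\eta=\int_D(\theta+\theta')\sigma^{n-1}\eta=0.$$
Serre duality on $X$ gives $[\gamma]=[\gamma']$. Therefore $\mu(D)=c_2\int\sigma^n(\gamma^2-\gamma'^2)\bar\sigma^{n-2}=0$.
\end{proof}

\para{defo}{Deformations}
A \emph{deformation} of a possibly non-compact manifold $M$ is a germ along $M$ of a manifold $\km$ with a submersion $t:\km\to\IC$ such that $M=t^{-1}(0)$. It is determined by the sheaf of $\IC\{t\}$-algebras $\ko_\km|_M$. For compact $M$ this is a germ of a smooth proper family.

The deformations of $X'$ are unobstructed (Bogomolov, Tian, Todorov). We fix a family $\kx'\to\Delta$ whose Kodaira--Spencer class corresponds to $[\omega]$ under $H^1(T_{X'})\cong H^1(\Omega_{X'})$. The nearby fibres are K\"ahler, and $\sigma$ extends to a relative symplectic form $\sigma_t$. The derivative of $[\sigma_t]$ at $0$ is the sum of $[\omega]$ and a class of type $(2,0)$.

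A deformation of a model $M$ is \emph{admissible} if it agrees with $\kx'$ along $U$. By Hartogs' theorem $\sigma_t$ extends to it. As $H^2(M,\IC)\to H^2(U,\IC)$ is injective, the derivative of $[\sigma_t]$ differs from $\alpha$ by classes of holomorphic and antiholomorphic two-forms. So the Kodaira--Spencer class of an admissible deformation, viewed in $H^1(\Omega_M)$, has the same degree as $\alpha$ on every compact curve.

\section{Elementary transformations}

Let $S$ be a closed submanifold of codimension two in a symplectic manifold $M$, and suppose that $S$ is a $\IP^2$-bundle. The normal bundle restricts to $\Omega_{\IP^2}$ on each plane. The exceptional divisor $\hat S$ of the blow-up $\hat M$ is a bundle of flag varieties. Contracting it in the other direction gives a symplectic manifold $M^+$ containing the dual bundle $S^+$. This is Mukai's \emph{elementary transformation} \cite{Mu}.

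If $M$ is a model and $S\subset N$, then $M^+$ is a model: make the ideal of $S$ invertible on $Z$, keeping $E$ a divisor with simple normal crossings. For a model let $d(M)\geq0$ be the sum of the coefficients of $D$ along the finitely many divisors obtained by blowing up a component of $B'$ of codimension two.

\begin{lemma}\label{flop}
Suppose that $\alpha$ has degree $-a<0$ on the lines in the planes of $S$. Then $d(M^+)<d(M)$ and $\mu(D^+)=\mu(D)$. If $M^+$ has an admissible deformation, then so has $M$.
\end{lemma}

\begin{proof}
On $\hat M$ we have $\alpha=\alpha^++a\hat S$. So $D^+$ is $D$ minus the pull-back of $a\hat S$, and $d$ drops by \ref{models}(iv). Let $h,h^+$ be the two hyperplane classes on a flag variety in $\hat S$. There $\alpha=-ah$ and $\alpha^+=ah^+$. Hence $\mu(D)-\mu(D^+)$ is a multiple of $-h^3+h^2h^+-h(h^+)^2+(h^+)^3=0$.

The last assertion is Huybrechts' construction \cite[3.4, 3.6, 5.3]{H1}. By \ref{defo} the Kodaira--Spencer class is non-zero on the planes of $S^+$. The normal bundle of $S^+$ in the total space therefore restricts on each plane to the non-trivial extension $\ko(-1)^{\oplus3}$ of $\ko$ by $\Omega_{\IP^2}$. Blow up $S^+$ in the total space and contract the exceptional divisor in the other direction. The result is a deformation of $M$ which is unchanged along $M\setminus S$.
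\end{proof}

The next theorem recognizes the centres of elementary transformations. Note that a component of $N$ of codimension two is fibred by surfaces, because $E_S$ is fibred.

\begin{theorem}\label{planes}
Let $M$ be a model and $S$ a component of $N$ of codimension two. Suppose that $-\alpha$ is big on the very general leaf of $S$. Then there is a closed negligible set $T\subset S$ such that $S\setminus T$ is a smooth $\IP^2$-bundle, and $\alpha$ is negative on the lines in its planes.
\end{theorem}

\begin{proof}
Let $\nu:P\to S$ be the normalization. The fibres of $E_S\to P$ are connected and tangent to $\ker\sigma$. So the fibration of $E_S$ descends, outside a closed negligible set, to a proper map $P\to Y$. Let $y\in Y$ be very general. The fibre $P_y$ is a normal Moishezon surface, and it is uniruled by \ref{models}(iii).

\step{Step 1: $P_y\cong\IP^2$.}
Near $P_y$ let $\widetilde P\to P$ be the simultaneous minimal resolution of the fibres. If $\widetilde P_y\not\cong\IP^2$, then it has a ruling. Let $C_0$ be a very general fibre of the ruling. As $-\alpha$ is big, $\alpha\cdot C_0<0$. So the image of $C_0$ in $M$ moves in a family of dimension at least $2n-2$ inside $S$.

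A general member $C$ of this family, lifted to $\widetilde P$, is free. Its deformations have dimension $-K_{\widetilde P}\cdot C+2n-5$, so $-K_{\widetilde P}\cdot C\geq3$. But $C$ specializes to the sum of $C_0$ and of curves contracted in $P$, on which $K_{\widetilde P}$ is non-negative. This gives $-K_{\widetilde P}\cdot C\leq2$, a contradiction.

Shrinking $Y$, we may thus assume that $P\to Y$ is a $\IP^2$-bundle. Let $-a<0$ be the degree of $\alpha$ on its lines.

\step{Step 2: Either $\nu$ is an immersion along a general line of $P_y$, or it ramifies along a single divisor meeting such a line. In the second case this divisor cuts out a line $R\subset P_y$, and at its general points
\begin{equation}\label{cusp}
\nu(s,w)=(s^2,s^3,0,w),\qquad w\in\IC^{2n-3},
\end{equation}
in suitable coordinates $(x_1,x_2,x_3,w)$ on $M$.}

In this step replace $M$ by a small neighbourhood of $\nu(P_y)$, and $S$ by the component whose normalization contains $P_y$. Let $K_Z$ be the divisor of $\sigma^n$. Choose $c\in\IQ_{>0}$ and a small general $\IQ$-divisor $H$, supported on $E$ with $-H$ $q$-ample, with the following properties. The $(1,1)$-part of $c\alpha'-H$ is K\"ahler near $p^{-1}(\nu(P_y))$. Among the components of
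$$\Xi:=cD+H-K_Z$$
which dominate $S$, exactly one, say $E_0$, has coefficient one, and the others have smaller coefficients. We have $K_Z+\Xi+(c\alpha'-H)\equiv c\,p^*\alpha$.

Write $\pi:E_0\to P$ for the induced map and put $\Xi_0=(\Xi-E_0)|_{E_0}$. The relative Kawamata--Viehweg theorem gives $R^1p_*\ko(-\lfloor\Xi\rfloor)=0$. Hence the ideal $p_*\ko(E_0-\lfloor\Xi\rfloor)\subset\ko_M$ surjects onto $\nu_*\kj$, where
$$\kj:=\pi_*\ko_{E_0}(-\lfloor\Xi_0\rfloor).$$
So $\kj$ is a non-zero ideal contained in the conductor of $\nu$. In particular, the general fibre of $\pi$ is a single $\IP^1$, and the horizontal coefficients of $\Xi_0$ lie in $[0,1)$.

Let $\ell\subset P_y$ be a general line and $\Sigma=\pi^{-1}(\ell)$. Add to $\Xi_0|_\Sigma$ a general effective $\IQ$-divisor with small coefficients in the ample class $(c\alpha'-H)|_\Sigma$, and call the sum $\Xi_\Sigma$. By adjunction, $K_\Sigma+\Xi_\Sigma$ is the pull-back of a class of degree $1-ca$ on $\ell$. For $z\in\ell$ let $1-\delta_z$ be the log canonical threshold of $\pi^*z$ with respect to $\Xi_\Sigma$. Kawamata's positivity theorem \cite[Thm.~2]{Ka} says that this degree is at least $\deg K_\ell+\sum\delta_z$. Therefore
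$$\textstyle\sum\delta_z\leq3-ca<3.$$

Suppose that $s=0$ is a smooth divisor in $P$ transversal to $\ell$ at a general point $z$. By the definition of $\delta_z$ we have $s^k\in\kj$ near $z$ for every integer $k>\delta_z-1$. Thus all $\delta_z$ are non-negative, and the multiplicities of the conductor at the points of $\ell$ add up to at most two.

Along a ramification divisor the conductor has multiplicity at least two. So there is at most one such divisor meeting $\ell$, it has degree one on $\ell$, and the multiplicity is two. At its general point take functions $w$ on $M$ which restrict to coordinates on it. The image of $\ko_M$ in $\ko_P$ is then $\IC\{w\}+s^2\ko_P$, which proves (\ref{cusp}).

\step{Step 3: $\nu$ is an immersion along $P_y$.}
Let $\Lambda$ be the pencil of lines through a general point of $P_y$. Let $\mathcal H$ be the space of unparametrized rational curves in $M$, near the curves $\nu|_\ell$, $\ell\in\Lambda$. By \ref{models}(ii) its support is the dual bundle $P^*$, which is smooth of dimension $2n-2$. By \ref{curves} the space $\mathcal H$ is therefore Cohen--Macaulay.

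Put $\mathcal Q=\Omega_{P/M}$. As $\nu^*\sigma$ comes from $Y$, the symplectic form gives a complex
$$T_P\to\nu^*T_M\to\Omega_{P/Y},$$
which is generically short exact. The cokernel of the second map is $\mathcal Q$. On a line $\ell\in\Lambda$ the middle homology is ${\mathcal Ext}^1(\mathcal Q|_\ell,\ko_\ell)$. Since $H^1(T_P|_\ell)=0$ and $H^0(\Omega_{\IP^2}|_\ell)=0$, we obtain
\begin{equation}\label{tangent}
V_\ell:=T_\ell\mathcal H/T_\ell P^*=H^0({\mathcal Ext}^1(\mathcal Q|_\ell,\ko_\ell)),
\end{equation}
\begin{equation}\label{obstr}
\ker\big(H^1(\nu^*T_M|_\ell)\to H^1(K_\ell)\big)=H^0(\mathcal Q|_\ell).
\end{equation}

In the first case of Step 2, $\mathcal H$ is generically reduced, hence reduced, hence equal to $P^*$. Then (\ref{tangent}) shows that $\mathcal Q$ vanishes on all lines of $\Lambda$, as required. It remains to exclude the second case.

In that case $\dim V_\ell=1$ for general $\ell$. We claim that this direction is obstructed at second order. Let $z=\ell\cap R$, with coordinate $u=s|_\ell$. As $H^1(T_P|_\ell)=0$, the inclusion $\ell\setminus\{z\}\to P$ has a deformation over $\IC[\varepsilon]/\varepsilon^3$ given near $z$ by
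$$s=u+\varepsilon(u^{-1}+r_1)+\varepsilon^2r_2,$$
with $r_1$, $r_2$ and the coordinates $w$ regular at $z$. Its composition with $\nu$ is regular modulo $\varepsilon^2$ and spans $V_\ell$. The obstruction is the class of the polar part of the coefficient of $\varepsilon^2$. Modulo regular terms, this polar part is
$$o=(u^{-2}+2r_1u^{-1})\partial_{x_1}+3u^{-1}\partial_{x_2}
=d\nu\big((\tfrac12u^{-3}+r_1u^{-2})\partial_s\big)+\tfrac32u^{-1}\partial_{x_2}.$$

At $z$ the vector $\partial_s$ lies in $\ker d\nu$, so it is tangent to $P_y$. As $H^1(T_{\IP^2}|_\ell\otimes K_\ell)=0$, there is a meromorphic section $v$ of $T_{\IP^2}|_\ell\otimes K_\ell$ whose only pole is $u^{-1}\partial_s\,du$. The section $\xi=d\nu(v)$ is holomorphic and $\sigma$-orthogonal to $d\nu(T_P)$. Moreover $\xi(z)\equiv2\partial_{x_1}$ modulo the vectors $\partial_w$. The Serre pairing of $o$ with $\xi$ is $\frac32\sigma(\partial_{x_2},\xi(z))$.

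The vector $\xi(z)$ is orthogonal to $\partial_{x_1}$ and to the $\partial_w$. If the pairing were zero, $\xi(z)$ would thus be proportional to the Hamiltonian vector field of $x_3$. This field is tangent to the coisotropic set (\ref{cusp}), hence to its singular locus, and so lies in the span of the $\partial_w$. This contradiction proves the claim.

Thus $\mathcal H$ has multiplicity two along $P^*$. Its nilradical is a maximal Cohen--Macaulay module of rank one on $P^*$, hence invertible. So near \emph{every} $\ell\in\Lambda$ the space $\mathcal H$ is the square of a smooth hypersurface. Consequently $\dim V_\ell=1$ for all $\ell\in\Lambda$, and the second order obstruction is non-zero on each $V_\ell$.

By (\ref{tangent}) the sheaf $\mathcal Q|_{P_y}$ has length one on all lines of $\Lambda$. It is therefore a line bundle $\ko_R(e)$. Identify $\Lambda$ with $R$. Then the $V_\ell$ form the line bundle $\ko_R(-e)\otimes N_{R/\IP^2}=\ko(1-e)$, and the spaces (\ref{obstr}) form $\ko(e)$. The obstruction is an isomorphism $\ko(2-2e)\cong\ko(e)$. This gives $3e=2$, which is absurd.

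\step{Step 4: $\nu$ is injective outside a negligible set.}
Shrinking $Y$, we may assume that $\nu$ is an immersion. Suppose that $P\times_MP$ has an essential component $W$ other than the diagonal. Both projections $W\to Y$ are dominant and induce the same two-form, so their general fibres agree. Take a very general point of $W$, lying over $(y_1,y_2)$.

Suppose first that the fibre through this point contains a curve. Its normalization $C$ has non-constant maps $g_i:C\to P_{y_i}$, and two distinct sheets of $S$ meet along $C$. Let $k<\infty$ be the order to which the ideal of the second sheet vanishes on the first at a general point of $C$. The conormal bundle of a sheet is $T_{P/Y}$. Taking leading terms gives a non-zero homomorphism
$$g_2^*T_{P/Y}\to\operatorname{Sym}^k g_1^*\Omega_P.$$
The source is ample and the dual of the target is globally generated. This is impossible.

So $\dim W=2n-4$, and the two planes meet in an isolated point $x$. Glue $P_{y_1}$ and $P_{y_2}$ at $x$ only. The locally injective map from the result to $M$ extends to a local isomorphism $\widetilde M\to M$ from a neighbourhood. We may assume that $\widetilde M$ contains two closed $\IP^2$-bundles $S_1,S_2$ over small balls, and that $S_1\cap S_2$ is a piece of $W$, finite over both.

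Perform the elementary transformation along $S_1$, with exceptional divisor $\hat S$. Let $\ell\subset P_{y_2}$ be a general line through $x$, and let $k>0$ be the degree of $\hat S$ on its strict transform. The transform $\ell^+$ has $\alpha^+\cdot\ell^+=-a-ka$. Let $C^+$ be a small deformation of $\ell^+$, with transforms $\hat C$ on the blow-up and $C\subset\widetilde M$. The number $\hat S\cdot\hat C$ is the length of the pull-back of $S_1^+$ to $C^+$, so it is at most $k$. Hence
$$\alpha\cdot C=-a-ka+a\,\hat S\cdot\hat C\leq-a.$$
By \ref{models}(ii) the curve $C$ lies in $S_2$. It is a line, as $S_1\cap S_2$ contains no compact curve. So equality holds, and $C$ meets $S_1$. But the lines of $S_2$ meeting $S_1$ form a family of dimension $2n-3$. This contradicts \ref{curves}.

We have shown that the singular locus of $S$ is negligible. Let $T$ be the complement in $S$ of the union of the planes which avoid it.
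\end{proof}

\section{Non-separated points in the moduli space}

In this section we show that deformations extend over small sets, and that an admissible deformation of $X$ is all we need. Formal extension in codimension three is standard. The point of the first proposition is convergence.

\begin{proposition}\label{extend}
Let $T$ be a closed subset of a complex manifold $M$ which lies in a countable union of locally closed submanifolds of codimension at least three. Then every deformation of $M\setminus T$ extends to $M$.
\end{proposition}

\begin{proof}
Sections of the trivial deformation $\ko_{M\times\IC}|_M$ extend uniquely over such sets, by Hartogs' theorem.

Consider first a deformation of the complement of $\Pi=\{z_1=z_2=z_3=0\}$ in the polydisc of radius three. We claim that it is trivial over the part in the unit polydisc. For small $\epsilon>0$, $1\leq\rho\leq2$ and $i=1,2,3$ put
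$$U_i(\rho)=\{z:\ |z_j|<\rho\ \text{ for all }j,\ \ |z_i|>\epsilon/\rho\}.$$
The closure of $U_i(2)$ has a Stein neighbourhood in the total space \cite{Si}. So the deformation is trivial over $U_i(2)$ for $|t|<\eta$. The transition maps have the form $\mathrm{id}+a_{ij}(z,t)$, where $a=(a_{ij})$ vanishes at $t=0$. Its supremum norm tends to zero with $\eta$.

Split Laurent series according to the set $J\subset\{1,2,3\}$ of variables with negative exponent. The \v Cech complex of the covering becomes a direct sum of eight complexes, the $J$-th one being formed by the simplices that contain $J$. None has cohomology in degree one. This gives a homotopy $h$ with $\delta h+h\delta=\mathrm{id}$ on one-cochains, bounded in the supremum norm uniformly in $\rho$.

The cocycle condition and Cauchy's estimates give $\|\delta a\|_{\rho-\kappa}\leq C\kappa^{-1}\|a\|_\rho^2$, provided that $\|a\|_\rho\ll\kappa$. Changing the coordinates by $ha$ therefore yields a cochain $a'$ with
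$$\|a'\|_{\rho-\kappa}\leq C'\kappa^{-1}\|a\|^2_\rho.$$
Iterate with $\kappa=\frac14,\frac18,\dots$. For small $\eta$ the process converges and trivializes the deformation over $\bigcup U_i(1)$. Two such trivializations, for $\epsilon'<\epsilon$, differ by functions which extend to the unit polydisc by Hartogs' theorem. So the trivialization for $\epsilon$ extends to the set for $\epsilon'$. The claim follows.

In general, push the structure sheaf of the deformation forward to $M$. Let $T'\subset T$ be the closed set where the result is not locally isomorphic to $\ko_{M\times\IC}|_M$. If $T'\neq\emptyset$, Baire's theorem gives a point of $T'$ near which $T'\subset\Pi$ in suitable coordinates. The trivialization just found off $\Pi$ extends over $\Pi\setminus T'$ by Hartogs' theorem. It identifies the direct image with the trivial deformation near this point, a contradiction.
\end{proof}

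\begin{proposition}\label{iso}
Let $\kx\to\Delta$ be an admissible deformation of $X$. After shrinking $\Delta$, the identification with $\kx'$ along $U$ extends to an isomorphism of families over $\Delta\setminus\{0\}$.
\end{proposition}

\begin{proof}
For each compact $K\subset U$ and small $t$ we have an open embedding $f_t$ of the corresponding subset of $\kx_t$ into $\kx'_t$. Cover $X$ by relatively compact parts of finitely many charts $\mathbb B^2\times\Delta^{2n-2}$, chosen so that the closed shells $\partial\mathbb B^2\times\overline\Delta{}^{2n-2}$ lie in $U$. Extend the coordinates to $\kx$.

By Ivashkovich's theorem \cite{Iv}, a meromorphic map from a domain in a Stein manifold to a compact K\"ahler manifold extends to the envelope of holomorphy. So $f_t$ extends from each shell to its chart. As $B$ disconnects no open set, for small $t$ these extensions agree with $f_t$ on a large $K$, and hence with each other. We obtain meromorphic maps $f_t:\kx_t\dashrightarrow\kx'_t$.

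Let $\omega_t$ be a smooth family of K\"ahler forms on the $\kx'_t$ with $\omega_0=\omega$. Suppose that $f_t$ is not holomorphic at $x$. By the negativity lemma, the closed positive current $f_t^*\omega_t$ has a positive Lelong number at $x$. Its restriction to the slice $\mathbb B^2\times\{z\}$ through $x$ has an isolated pole there, with Lelong number $\lambda>0$. By Stokes' theorem the mass of this restriction is an integral over the shell. Hence $\lambda$ is bounded independently of $t$ and $x$. Resolve the restriction of $f_t$ to the slice by blowing up points. The total transform of the first exceptional curve is mapped to an effective curve $C_t\subset\kx'_t$ of degree $\omega_t\cdot C_t=\lambda$.

Suppose that this happens for a sequence of non-zero $t$ tending to $0$. By Bishop's theorem a subsequence of the $C_t$ converges to a non-zero effective curve $C\subset X'$, and we may assume $[C_t]=[C]$. The holomorphic function $[\sigma_t]\cdot[C]$ vanishes on this sequence, although its derivative at $0$ is $\omega\cdot C>0$. So $f_t$ is holomorphic for all small $t\neq0$.

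The Jacobian of $f_t$ has no zeros on the shells, hence none at all. So $f_t$ is a finite covering. By the maximum principle on slices, $f_t^*\sigma_t\to\sigma$ uniformly. Comparing the integrals of $(\sigma_t\bar\sigma_t)^n$ shows that $f_t$ has degree one.

Finally fix a small $t_0\ne0$. The fibres near $\kx_{t_0}$ carry a smooth family of K\"ahler forms. The classes $f_t^*[\omega_t]$ vary continuously, being determined on a large $K$. So the volumes of the graphs of the $f_t$ vary continuously. Every limit of these graphs for $t\to t_0$ contains the graph of $f_{t_0}$, and is therefore equal to it. Thus $(x,t)\mapsto f_t(x)$ is continuous. It is holomorphic on each fibre and on an open set meeting each fibre. By Morera's theorem and the identity principle it is holomorphic.
\end{proof}

If $B$ has codimension at least three, the two propositions already prove the main theorem.

\section{The codimension two case}

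To apply Theorem \ref{planes} we have to find a component of $N$ on whose leaves $-\alpha$ is big. The idea is that otherwise the second cohomology of large multiples of $\alpha$ would be too small for Lemma \ref{identity} to hold. For $n>2$ the argument takes place on connected unions of leaves, which may be infinite.

\para{config}{Configurations of leaves}
Fix a model and let $\ky=\coprod Y_k$, a space of finite volume. Call $y,y'\in\ky$ \emph{adjacent} if $G_y$ meets $G_{y'}$. For an essential stratum $W\subset E_k$, the map of bases $Y_W\to Y_k$ is symplectic, and generically a finite covering. Up to negligible sets, adjacency is given by the correspondences $Y_k\leftarrow Y_W\to Y_l$.

We discard a negligible subset of $\ky$ which is closed under adjacency. We may then assume that the leaves avoid all negligible strata and all sets removed in constructing the fibrations. Adjacency now defines a graph of bounded degree. The equivalence relation $\sim$ which it generates preserves the measure. That is, for Borel functions $\varphi\geq0$,
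\begin{equation}\label{transport}
\int\sum_{y'\sim y}\varphi(y,y')\,dy=\int\sum_{y\sim y'}\varphi(y,y')\,dy'.
\end{equation}

Let $\IF$ be the union of the leaves in one equivalence class, with the topology in which they form a locally finite closed covering. Sheaves on $Z$ are restricted to $\IF$ as abelian sheaves. Near a point of $\IF$ the fibrations of the components of $E$ agree on their intersections. So there are functions $u_1,\dots,u_b$ and $w_1,\dots,w_{2n-4}$, forming part of a coordinate system, such that $E=\{u_1\cdots u_b=0\}$ and all these fibrations are given by $w$. The ideal of $\IF$ is
$$I=(u_1\cdots u_b,\,w_1,\dots,w_{2n-4}).$$

Although $\alpha'$ is not of type $(1,1)$, it defines an invertible $\ko_Z$-module $L$ on $\IF$, as follows. Take a smooth line bundle on $X'$ with a unitary connection whose Chern form is $\omega+\sigma+\bar\sigma$. Near $G_y$ choose a smooth real primitive $\lambda_y$ of $\sigma+\bar\sigma$ whose restriction to $E_k$ is pulled back from $Y_k$. Modifying the connection by $\lambda_y$ gives a holomorphic line bundle near $G_y$. Near $G_y\cap G_{y'}$ we have $\lambda_y-\lambda_{y'}=dg$ for a unique $g$ vanishing on $G_y\cap G_{y'}$. The exponentials of these functions glue the bundles to $L$.

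One form $\lambda_y$ serves for all leaves near $G_y$. So, locally on $Y_k$, the bundle $L$ near a leaf is the restriction of one fixed holomorphic line bundle. In particular the numbers $h^i(G_y,L^m(R))$ are constant almost everywhere on $Y_k$. We write $G_k$ for a leaf where these values are taken.

\begin{proposition}\label{morse}
Let $R_0,\dots,R_s$ be divisors supported on the essential components of $E$, with $R_j=R_{j-1}+E_{k(j)}$. Suppose that $-R_0$ is nef on the general fibres of all maps $q|_{E_k}$. Then for every $m$
$$\sum_{j=1}^s\vol(Y_{k(j)})\,\big(\chi-h^2\big)\big(G_{k(j)},L^m(R_j)\big)\leq0.$$
\end{proposition}

\begin{proof}
\step{A second chain.}
Let $R_0<R\leq R_s$. By the negativity lemma \cite[III.5.1]{Na}, the exceptional divisor $R-R_0$ has a component $E_k$ such that $R-R_0$ is not pseudoeffective on the very general fibre of $q|_{E_k}$. Then $R$ is not pseudoeffective there either. These fibres cover the leaves, and $L$ is numerically trivial on them. So $h^0(G_k,L^m(R))=0$. Subtract $E_k$ and repeat. We obtain a second chain $R_0=R'_0,\dots,R'_s=R_s$, all of whose steps have $h^0=0$.

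\step{Truncation.}
For large $r$ consider on $\IF$ the sheaf
$$\kf=L^m(R_s)\big/\big(L^m(R_0)+I^rL^m(R_s)\big).$$
The images $\kf_j$ of the $L^m(R_j)$ filter it, and $\kf_j/\kf_{j-1}=\bigoplus_y\kk_{j,y}$. Here $y$ runs through the points of $Y_{k(j)}$ in the equivalence class, and $\kk_{j,y}$ is supported on $G_y$. These leaves are pairwise disjoint. We put $\kk_{j,y}=0$ for other $y$. The second chain gives sheaves $\kk'_{j,y}$ in the same way.

All ideals involved are monomial in $(u,w)$. Filter $\kk_{j,y}$ by the powers of the maximal ideal $\mathfrak m$ of $y\in Y_{k(j)}$. The quotient in degree $i$ is
$$\operatorname{Sym}^i(\mathfrak m/\mathfrak m^2)\otimes L^m(R_j)|_{G_y}\qquad\text{for } i<r-s,$$
and it is zero for $i\geq r$. In the remaining $s$ degrees the last factor is replaced by a quotient which depends only on $r-i$. Let $\rho$ be the length of $\ko_{Y_{k(j)},y}/\mathfrak m^r$. For $r\to\infty$ it follows that, uniformly for almost all $y$,
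\begin{equation}\label{trunc}
\begin{gathered}
(h^0-h^1)(\kk_{j,y})\geq\rho\,(\chi-h^2)(G_y,L^m(R_j))-o(\rho),\\
h^0(\kk'_{j,y})=o(\rho).
\end{gathered}
\end{equation}

\step{An injective operator.}
Put
$$V(y)=\bigoplus_jH^0(\kk_{j,y}),\qquad V'(y)=\bigoplus_j\big(H^1(\kk_{j,y})\oplus H^0(\kk'_{j,y})\big).$$
We construct an injective linear map $\Theta:\prod_yV(y)\to\prod_yV'(y)$, where $y$ runs through the equivalence class. Its matrix entries $\Theta(y',y)$ will be Borel functions which vanish unless $y$ and $y'$ are at bounded distance in the graph.

A section of $\kf/\kf_j$ near $G_y$ lifts to $\kf/\kf_{j-1}$ if and only if an obstruction in $H^1(\kk_{j,y})$ vanishes. The lifts then form a torsor under $H^0(\kk_{j,y})$. By the Artin--Rees lemma this lifting problem is equivalent to the one modulo a high power of the ideal of $G_y$, where all spaces are finite-dimensional. Choose linear splittings there. They single out a base lift for each unobstructed section, depending linearly on it.

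Given $\tau=(\tau_{j,y})\in\prod V(y)$, we try to build a section of $\kf$ by descending induction on $j$. At each stage we add $\tau_{j,y}$ to the base lift near $G_y$. Away from these disjoint leaves the lift is unique. Whether the construction reaches a given stage near $G_y$ is a linear condition on the finitely many components of $\tau$ within distance $s$ of $y$. On this subspace the result, and hence the next obstruction, depends linearly on these components. Extend each obstruction by zero on the orthogonal complement of the subspace. We obtain a map $\Phi:\prod V(y)\to\prod_y\bigoplus_jH^1(\kk_{j,y})$, and the construction identifies $\ker\Phi$ with $H^0(\IF,\kf)$.

In the same way, the second filtration embeds $H^0(\IF,\kf)$ into $\prod_y\bigoplus_jH^0(\kk'_{j,y})$. The components at $y$ depend only on the section near $G_y$. Express them in terms of $\tau$ and extend by zero as before. This gives a map $\Psi$ which is injective on $\ker\Phi$. Put $\Theta=(\Phi,\Psi)$.

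Only finitely many orders of truncation enter. The finite-dimensional spaces used are fibres of coherent direct images over the bases of the strata, and the gluing maps of $L$ vary continuously on countably many pieces. So these spaces and the maps between them form Borel fields. If all splittings are taken orthogonal for Borel Hermitian metrics, the entries of $\Theta$ are Borel.

\step{Comparison of dimensions.}
Rescale the rows of $\Theta$ by a positive Borel function so that all entries have norm at most one. On each equivalence class $\Theta$ is then a bounded injective operator between the $\ell^2$-sums. Its polar decomposition gives an isometry $J$ with Borel entries. Using Hilbert--Schmidt norms and (\ref{transport}), we get
$$\int\dim V(y)\,dy=\int\sum_{y'}\|J(y',y)\|^2dy=\int\sum_y\|J(y',y)\|^2dy'\leq\int\dim V'(y')\,dy'.$$
Insert (\ref{trunc}), divide by $\rho$ and let $r\to\infty$.
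\end{proof}

For a line bundle $\xi$ on a projective threefold write $\hat h^2(\xi)=\limsup 6\,h^2(\xi^m)/m^3$. This function depends only on the numerical class, is invariant under birational pull-back, and extends continuously to real classes \cite{Ku}. For nef classes $\xi,\zeta$ the algebraic Morse inequality \cite{An} says that $\hat h^2(\xi-\zeta)\leq3\,\xi\cdot\zeta^2$.

\begin{proposition}\label{exist}
Let $M$ be a model with $\mu(D)=0$, and suppose that $N$ has a component of codimension two. Then $-\alpha$ is big on the very general leaf of some component of $N$ of codimension two.
\end{proposition}

\begin{proof}
Suppose not. We claim that, on a very general leaf $G$ of any essential component of $D$,
\begin{equation}\label{hat}
\hat h^2(\alpha'+\lambda D)=\hat h^2(\lambda\alpha+(1-\lambda)\alpha')=0\qquad\text{for }0\leq\lambda\leq1.
\end{equation}
After blowing up $G$, there is a morphism $\pi:G\to F$ onto a resolution of $p(G)$, and $\alpha$ is the class of a line bundle $\mathcal A$ on $F$. Either $\dim F\leq1$, or $F$ is a surface on which $\mathcal A^{-1}$ is not big. In both cases $h^2(F,\mathcal A^m)=o(m^2)$.

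Let $\mathcal B$ be ample on $G$. For large $m$ the higher direct images of $\mathcal B^m$ vanish, and $\pi_*\mathcal B^m$ is globally generated. If $F$ is a surface, this sheaf has rank $O(m)$, so it is generically generated by $O(m)$ sections. Thus
$$h^2(G,(\pi^*\mathcal A\otimes\mathcal B)^m)=h^2(F,\mathcal A^m\otimes\pi_*\mathcal B^m)=o(m^3).$$
The same holds for any positive power of $\mathcal A$. Since $\alpha'$ is nef on $G$, (\ref{hat}) follows by continuity.

Take $S'$ as in \ref{models}(iv), and let $A$ be the divisor defined by the pull-back of its ideal. Then $-A$ is $q$-nef, and $\Supp A\subset\Supp D$ by \ref{models}(i). We ignore negligible components from now on. Fix a rational $c>0$ with $cA\leq D$.

We have $\langle A,\alpha',\alpha',\alpha'\rangle=0$, because the images of the leaves in $X'$ have dimension at most two. The number $\langle A,A,\alpha',\alpha'\rangle$ is a positive combination of the degrees of $A$ on the general fibres of those components which dominate $S'$. These degrees are non-positive. They are not all zero, since $A^2<0$ over a surface germ transversal to $S'$. Hence
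\begin{equation}\label{gain}
\mu(c\delta A)=-c'\delta^2+O(\delta^3),\qquad c'>0.
\end{equation}

Let $\delta>0$ be small and rational, and let $m$ be large and divisible. Consider the polygonal path from $c\delta A$ to $\delta D$ to $D$. Apply Proposition \ref{morse} to a chain from $mc\delta A$ to $mD$ which stays at bounded distance from $m$ times this path. The derivative of $\mu$ at $R$ in the direction $E_k$ is $4\langle E_k,(\alpha'+R)^3\rangle$. So by Riemann--Roch the terms $\chi$ add up to
$$\frac{m^4}{24}\big(\mu(D)-\mu(c\delta A)\big)+O(m^3).$$

For $|R|=O(m)$, the number $h^2(G_k,L^m(R))$ changes by $O(m^2)$ when a component is added to $R$. Hence it is at most $m^3\hat h^2(\alpha'+R/m)/6+o(m^3)$, uniformly along the path. By (\ref{hat}) the second segment contributes $o(m^4)$. On the first segment $\alpha'+R/m$ is the difference of a bounded nef class and a nef class of size $O(\delta)$. There $\hat h^2=O(\delta^2)$, and the segment has $O(\delta m)$ steps. Letting $m\to\infty$ gives
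$$\mu(D)\leq\mu(c\delta A)+O(\delta^3).$$
By (\ref{gain}) the right hand side is negative for small $\delta$. This contradicts $\mu(D)=0$.
\end{proof}

We can now describe $f$ in codimension two.

\begin{theorem}\label{factor}
There are models $X=M_0,M_1,\dots,M_r$ with the following properties. Each $M_{i+1}$ is an elementary transformation of $M_i\setminus T_i$, where $T_i$ is closed and negligible, along a $\IP^2$-bundle on whose lines $\alpha$ is negative. Outside an analytic subset of codimension at least three, the map $M_r\dashrightarrow X'$ is an open embedding.
\end{theorem}

\begin{proof}
The model $M_0$ has $\mu(D)=0$ by Lemma \ref{identity}. Suppose that $M_i$ has $\mu(D)=0$ and that $N\subset M_i$ has a component of codimension two. Proposition \ref{exist} and Theorem \ref{planes} provide $T_i$ and a $\IP^2$-bundle in $M_i\setminus T_i$. By Lemma \ref{flop} its elementary transformation $M_{i+1}$ again has $\mu(D)=0$, and $d(M_{i+1})<d(M_i)$. So the process stops. In the last model $N$ has codimension at least three, and we conclude by \ref{models}(i).
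\end{proof}

\begin{theorem}\label{main}
Let $X'$ be a compact symplectic K\"ahler manifold, and let $X$ be any compact complex manifold with trivial canonical bundle which is bimeromorphic to $X'$. Then there are smooth proper families $\kx\to\Delta$ and $\kx'\to\Delta$, with $\kx_0\cong X$ and $\kx'_0\cong X'$, which are isomorphic over $\Delta\setminus\{0\}$. The germ of $\kx'$ can be chosen independently of $X$.
\end{theorem}

\begin{proof}
Take $\kx'$ as in \ref{defo} and the models of Theorem \ref{factor}. Restricting $\kx'$ gives a deformation of $M_r$ outside an analytic set of codimension at least three. By Proposition \ref{extend} it extends to an admissible deformation of $M_r$. If $M_{i+1}$ has an admissible deformation, then so has $M_i\setminus T_i$ by Lemma \ref{flop}, and so has $M_i$ by Proposition \ref{extend}. By descending induction $X$ has an admissible deformation $\kx$. Now apply Proposition \ref{iso}.
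\end{proof}

\section{Application to limits of symplectic manifolds}

\begin{corollary}
Let $X_1$ and $X_2$ be compact complex manifolds with trivial canonical bundle, both bimeromorphic to the same compact symplectic K\"ahler manifold. Then $X_1$ and $X_2$ are non-separated, and each has arbitrarily small K\"ahler deformations. They are diffeomorphic, and there is a ring isomorphism $H^*(X_1,\IZ)\cong H^*(X_2,\IZ)$ respecting the Hodge structures.
\end{corollary}

\begin{proof}
By Theorem \ref{main} the two manifolds are special fibres of families which agree with $\kx'$ over a punctured disc. Parallel transport gives the diffeomorphism and the ring isomorphism. Both manifolds are in class $\kc$, so the Hodge filtrations vary continuously in the two families. They agree for $t\neq0$, hence for $t=0$.
\end{proof}

Recall that a compact K\"ahler manifold is \emph{irreducible symplectic} if it is simply connected and its holomorphic two-forms are spanned by a symplectic form.

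\begin{corollary}\label{limits}
For a compact connected complex manifold $X$ the following are equivalent.

{\rm(i)} $K_X$ is trivial and $X$ is bimeromorphic to an irreducible symplectic K\"ahler manifold.

{\rm(ii)} $X$ is the special fibre of a smooth proper family over a disc whose other fibres are irreducible symplectic K\"ahler manifolds.

{\rm(iii)} $X$ is a fibre of a smooth proper family over a connected manifold, some fibre of which is an irreducible symplectic K\"ahler manifold.
\end{corollary}

\begin{proof}
Small deformations of an irreducible symplectic K\"ahler manifold are of the same kind. So (i) implies (ii) by Theorem \ref{main}, and (ii) clearly implies (iii).

The remaining implication is due to Liu and Shen, and it is the only place where we use their preprint. By \cite[Thm.~1]{LS}, every fibre of a family as in (iii) is bimeromorphic to an irreducible symplectic K\"ahler manifold. For families as in (ii) see also \cite{Li}. The canonical bundle of a fibre is trivial if and only if it and its dual both have a non-zero section. This is a closed analytic condition which holds on a non-empty open subset of the base, hence everywhere.
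\end{proof}

\end{document}
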